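\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\def\BB{{\mathbb B}}\def\EE{{\mathbb E}}\def\QQ{{\mathbb Q}}\def\RR{{\mathbb R}}\def\TT{{\mathbb T}}\def\ZZ{{\mathbb Z}}
\def\sA{\mathcal A}\def\sC{\mathcal C}\def\sE{\mathcal E}\def\sF{\mathcal F}\def\sG{\mathcal G}\def\sN{\mathcal N}\def\sR{\mathcal R}\def\sU{\mathcal U}
\def\eps{\varepsilon}\def\pd{\partial}\def\sm{\setminus}
\def\pc{p_{\mathrm c}}\def\hbc{\hat\beta_{\mathrm c}}
\def\f{\mathrm f}\def\w{\mathrm w}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dv}{div}

\title{The optimal order of the catalyst effect\\ in the dilute Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

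\begin{document}
\maketitle

\begin{abstract}
In a small field $h>0$, Glauber dynamics for the bond-diluted Ising model on $\ZZ^d$ leaves the minus phase on a time scale $\exp(\lambda/h^{d-1})$. Bodineau, Graham and Wouts showed that $\lambda=O(\beta^{1/d})$ at low temperature. We find the true order. For every supercritical edge density $p<1$, as $\beta\to\infty$, the exponent stays between two positive constants if $d\ge3$ and is of order $\log\beta$ if $d=2$.

The bounds are uniform in the strength of the dilution. In the plane we also find the constant for weak dilution: with $L=\log\frac1{1-p}$, the exponent is asymptotic to $\frac12L\log(\beta/L)$ as $L$ and $\beta/L$ tend to infinity. The catalysts that achieve these bounds are exponential horns. In the plane the horn is folded, so that its walls are used on both sides.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Metastability in the Ising model}

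Run Glauber dynamics for the Ising model on $\ZZ^d$, $d\ge2$, at a large inverse temperature $\beta$, from the all-minus configuration and in a small field $h>0$. The minus phase survives until a plus droplet of diameter about $1/h$ has formed and spread. Aizenman and Lebowitz \cite{AL} predicted, and Schonmann \cite{Sch} proved, that this takes a time $\exp(\lambda/h^{d-1})$ with $\lambda$ between two constants. These are of order $\beta$. For $d=2$, Schonmann and Shlosman \cite{SS} identified $\lambda$ in terms of the critical Wulff droplet.

Bodineau, Graham and Wouts \cite{BGW} discovered that deleting edges at random lowers the exponent. A rare cone of deleted edges shelters a droplet and acts as a \emph{catalyst}. They proved an upper bound, left the lower bound open, and conjectured that an optimal catalyst determines the relaxation time. Here we determine the order of the exponent at low temperature, and its precise asymptotics in the plane for weak dilution.

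\subsection{The dilute Ising model}

Under $\QQ$, let the couplings $J(e)$ on the nearest-neighbor edges be independent, equal to $1$ with probability $p$ and to $0$ otherwise. An edge with $J(e)=0$ is \emph{deleted}. We assume $\pc<p<1$, where $\pc$ is the bond percolation threshold. As in \cite{BGW}, the formal Hamiltonian is
\[
\sum_{e=\{x,y\}}J(e)1_{\{\sigma(x)\ne\sigma(y)\}}-\frac h2\sum_x\sigma(x).
\]
Write $\mu^{J,h}$ for the Gibbs measure when $h>0$, $\mu^{J,\pm}$ for the two phases when $h=0$, and $m^*=\QQ[\mu^{J,+}(\sigma(0))]$. Let $\sigma_t$ be the heat-bath dynamics started from all minus. The magnetization $m_h(t)=\QQ[\EE_J\sigma_t(0)]$ increases with $t$ and with $h$. With limits taken as $h\to0$, put
\begin{align*}
\lambda^-&=\sup\{\lambda>0:m_h(\exp(\lambda/h^{d-1}))\to-m^*\},\\
\lambda^+&=\inf\{\lambda>0:m_h(\exp(\lambda/h^{d-1}))\to m^*\}.
\end{align*}
The law of $\sigma_t$ lies below $\mu^{J,h}$. It lies above the law of the zero-field dynamics, which increases to $\mu^{J,-}$. Ordered laws with close one-site marginals are locally close. Hence, for $t=\exp(\lambda/h^{d-1})$ and every local function $f$, in $\QQ$-probability,
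\begin{enumerate}
\item $\EE_Jf(\sigma_t)\to\mu^{J,-}(f)$ if $0<\lambda<\lambda^-$;
\item $\EE_Jf(\sigma_t)-\mu^{J,h}(f)\to0$ if $\lambda>\lambda^+$.
\end{enumerate}

Let $\hbc$ be the slab percolation threshold. Let $\sN$ be the at most countable set of $\beta$ at which the averaged free and wired random-cluster measures differ \cite{W1}. Put
\[
L=\log\frac1{1-p},\qquad
\Phi=\begin{cases}L\log(1+\beta/L),&d=2,\\ \min\{\beta,L\},&d\ge3.\end{cases}
\]

\begin{theorem}\label{main}
\begin{enumerate}
\item If $\beta>\hbc$ and $\beta\notin\sN$, then $\lambda^+\le C_d\Phi/(m^*)^{d-1}$, where $C_d$ depends only on $d$.
\item For every $p_0>\pc$ there are $\beta_0,c,C>0$ such that, for all $p\in[p_0,1)$ and all $\beta\ge\beta_0$,
\[
c\,\Phi\le\lambda^-\le\lambda^+\le C\,\Phi.
\]
\item Let $d=2$. For every $\eps>0$ there is $M$ such that, if $L\ge M$ and $\beta\ge ML$,
\[
\left(\tfrac12-\eps\right)L\log\frac\beta L\le\lambda^-\le\lambda^+\le\left(\tfrac12+\eps\right)L\log\frac\beta L.
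\]
\end{enumerate}
\end{theorem}

The exponent of \cite{BGW} is $O(\beta\theta^{d-1}+L/\theta)$ for a cone of angle $\theta$. For $\beta\ge L$ the best angle gives $O(\beta^{1/d}L^{1-1/d})$. Part (ii) replaces $\beta^{1/d}$ by $1$ or by $\log\beta$, and shows that no further gain in order is possible. Part (i) does not use the spatial mixing hypothesis of \cite{BGW}, and parts (ii) and (iii) have no exceptional set of temperatures.

We do not identify the constant for fixed $p$, or for $d\ge3$, and we do not show that $\lambda^-=\lambda^+$. Unlike \cite{BGW}, we give no rate for the convergence as $h\to0$.

\subsection{Heuristic}

Measure lengths in units of $1/h$. Walls of deleted edges with total area $n$ have probability about $\exp(-Ln/h^{d-1})$. They can be found within distance $\exp(\lambda/h^{d-1})$ if $Ln<d\lambda$. In the same time, a droplet can create an interface of area about $\lambda/\beta$. For large $\beta$, a catalyst must therefore let a tiny interface grow without any further rise in energy.

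A straight pore has one barrier for filling it and another for leaving it \cite{PS}. Suppose instead that its cross-section $A(x)$ varies slowly. Advancing the interface costs $A'(x)$ and gains $A(x)$, so the pore can widen exponentially at no cost. The walls of this horn have area about $\int A^{(d-2)/(d-1)}\,dx$, where $A$ runs from $\lambda/\beta$ to $1$. The integral is bounded if $d\ge3$ and is about $\log(\beta/\lambda)$ if $d=2$.

A straight planar horn needs two walls of this length. If it is folded back and forth, consecutive passes share a wall and one is enough. The equation $2\lambda=L\log(\beta/\lambda)$ then gives part (iii).

\subsection{Outline of the paper}

Section~\ref{sec:prop} collects the tools. Section~\ref{sec:L1} shows that the plus phase fills every shape that is stable in the presence of walls. It adapts the $L_1$-theory of Bodineau \cite{Bod}, Cerf and Pisztora \cite{CP} and Wouts \cite{W2}; surface energies reduced on a given surface also appear in \cite{W3}. Section~\ref{sec:cat} constructs the catalysts.

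Section~\ref{sec:growth} proves the upper bounds. Growing domains and transport on a rescaled lattice come from \cite{SS,BGW}. A coalescence argument replaces the spectral gap and spatial mixing estimates used there. Section~\ref{sec:lower} proves the lower bounds by the method of restricted ensembles \cite{Sch,SS}, and completes the proof of Theorem~\ref{main}.

\subsection{Notation}

Put $N=1/h$. Constants $c,C>0$ may change from line to line and never depend on $h$. \emph{With high probability} means with probability tending to one over $J$ as $h\to0$. For $A\subset\RR^d$ we also write $NA$ for $NA\cap\ZZ^d$. A \emph{$J$-path} uses no deleted edge. Two points of $\ZZ^d$ are $*$-adjacent if they are at $\ell_\infty$-distance one. We usually drop $J$ from the notation.

\section{Properties of the dilute Ising model}\label{sec:prop}

\subsection{The random-cluster representation and stochastic orderings}

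Let $\mu_\Lambda^{\zeta,g}$ be the Ising measure in $\Lambda$ with boundary condition $\zeta$ and site-dependent field $g$, and let $Z_\Lambda^{\zeta,g}$ be its partition function. The measure and its dynamics increase with $\zeta$ and $g$. Under minus boundary conditions they also increase with $\Lambda$. For $\Delta_r=[-r,r]^d$,
\begin{equation}\label{local}
\lim_{r\to\infty}\lim_{h\to0}\QQ\big[\mu_{\Delta_r}^{\pm,h}(\sigma(0))\big]=\pm m^*.
\end{equation}

At zero field, $\phi^\pi_\Lambda$ is the random-cluster measure with cluster weight $2$, edge parameters $1-e^{-\beta J(e)}$ and boundary condition $\pi$; $\f$ and $\w$ stand for free and wired. We write $\varphi$ for the joint law of spins and edges. We use the FKG inequality, the domain Markov property and monotonicity in $\pi$ \cite{Gr}. Given all other edges, an undeleted edge is open with probability between $\tanh(\beta/2)$ and $1-e^{-\beta}$. In particular, closing $k$ prescribed edges costs at most a factor $e^{\beta k}$.

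\subsection{Coarse graining of the couplings}

Tile $\ZZ^d$ by \emph{blocks} $B_i$ of side $K_0$. Let $B_i'$ be the union of $B_i$ and its $*$-neighbors. A path is \emph{long} if its diameter is at least $K_0/4$. Call $B_i$ \emph{regular} if
\begin{enumerate}
\item $B_i$ contains a long $J$-path;
\item any two long $J$-paths in $B_i'$ are joined by a $J$-path in $B_i'$;
\item when $d=2$, $B_i'$ contains no long dual path of deleted edges.
\end{enumerate}

\begin{lemma}\label{regular}
Fix $p_0>\pc$ and $A>0$. For each $p\in[p_0,1)$ one can choose $K_0$, bounded in terms of $d,p_0,A$, such that among any $m$ given blocks, half or more are irregular with probability at most $e^{-(A+cL)m}$. Here $c=c(d,p_0,A)>0$.
\end{lemma}
\begin{proof}
For fixed $p>\pc$, the probability of being irregular tends to zero as $K_0\to\infty$ \cite{GM,PP,Kes}. For fixed $K_0$ it is a polynomial in $p$ that vanishes at $1$. By compactness of $[p_0,1]$, finitely many values of $K_0$ suffice to make it at most $\min\{\eps,C(1-p)\}$, for any given $\eps$. Blocks at distance at least $3$ are independent, so a union bound concludes.
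\end{proof}

We fix $A=A(d)$ large enough to outweigh the number of $*$-connected sets of $m$ blocks through a point. If $\Gamma$ is a finite $*$-connected set of blocks, the $*$-components of its complement are its \emph{holes}; one of them is the outer hole. The \emph{rim} of a hole consists of its blocks that are $*$-adjacent to $\Gamma$. Every rim is $*$-connected \cite{Tim}.

\begin{lemma}\label{lowT}
For $p_0>\pc$ there is $\beta_0$ such that $p\ge p_0$ and $\beta\ge\beta_0$ imply $\beta>\hbc$, $\beta\notin\sN$ and $m^*\ge c(p_0)>0$. Moreover $m^*\to1$ as $p\to1$ and $\beta\to\infty$.
\end{lemma}
\begin{proof}
The averaged random-cluster measures dominate Bernoulli percolation of density $p\tanh(\beta/2)$. This gives the claims about $\hbc$ \cite[Section 2.2]{W1} and $m^*$.

Sample the free and wired measures in a large cube edge by edge, using the same uniform variables. Call $B_i$ perfect if it is regular and all variables in $B_i'$ are below $\tanh(\beta/2)$. Both configurations then equal $J$ on $B'_i$. Count the boundary blocks as imperfect, and explore their $*$-cluster of imperfect blocks, revealing $B_i'$ for each block examined. For large $\beta$, Lemma~\ref{regular} and a Peierls estimate show that the exploration stays far from the origin with probability tending to one.

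The origin then lies in a hole whose rim is perfect, and the long $J$-paths of the rim belong to one open cluster. Consider an explored open path between two unexplored sites of this hole. Either it stays in the enlarged rim blocks, or both its ends are joined to that cluster within them. So the two configurations induce the same boundary condition on the unexplored part of the hole, and can be made equal there. Hence $\beta\notin\sN$.
\end{proof}

\subsection{Coarse graining of the random-cluster model}

From here to the end of Section~\ref{sec:growth}, fix $p$ and $\beta>\hbc$ with $\beta\notin\sN$. By monotonicity in $h$ we may assume that $N$ is an integer.

We use the following result of Wouts \cite[Theorem 2.1 and Proposition 2.2]{W1}. For every $\eps>0$ there is $c>0$ such that, for cubes $\Lambda$ of large side $K$,
\[
\QQ\Big[\sup_\pi\phi^\pi_\Lambda\big(\text{no cluster has density at least }m^*-\eps\big)\Big]\le e^{-cK^{d-1}}.
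\]
Tile $\ZZ^d$ by \emph{boxes} $\BB_i$ of side $K=\lfloor N^{2/3}\rfloor$, and let $\BB_i'$ be the union of $\BB_i$ and its $*$-neighbors. A site is \emph{big} if an open path joins it to distance $\log N$. Call $\BB_i$ \emph{$\eps$-good} if $\BB_i'$ contains a cluster of density at least $m^*-\eps$, and big sites have density at most $m^*+\eps$ in each box of $\BB_i'$. Otherwise it is \emph{$\eps$-bad}. Then
\begin{equation}\label{cg}
\QQ\Big[\sup_\pi\phi^\pi(\BB_i\text{ is $\eps$-bad})\Big]\le e^{-c(\eps)K^{d-1}},
\end{equation}
with $\pi$ imposed outside the $K$-neighborhood of $\BB_i'$. For the upper density bound, tile by cubes of large fixed side and wire each cube separately. The numbers of sites joined to the boundaries of their cubes are independent and have mean density below $m^*+\eps/2$, so Hoeffding's inequality applies.

For $\eps\le\eps_0:=3^{-d}m^*/5$, the dense cluster of an $\eps$-good box has density at least $m^*-2\cdot3^d\eps$ in each box of $\BB_i'$. It is therefore unique; we call it the \emph{giant}. The giants of adjacent $\eps_0$-good boxes intersect.

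\subsection{Censoring and mixing times}\label{sec:cens}

We use two results on heat-bath dynamics in a finite set.
\begin{enumerate}
\item Starting from all minus, deleting updates according to a prescribed schedule makes the law stochastically smaller \cite[Theorem 1.1]{PW}.
\item Suppose that the $n$ sites can be ordered so that at most $k$ edges join any initial segment to the remaining sites. Then, for any boundary condition and field, the relaxation time is at most $Cn^2e^{C_d\beta(k+1)}$ \cite{BKMP,MS}.
\end{enumerate}
By (ii), a set of polynomial size equilibrates up to a total variation error $e^{-N^d}$ in time $N^Ce^{C_d\beta k}$.

\section{$L_1$-theory with walls}\label{sec:L1}

\subsection{Surface tension}

Let $R$ be a rectangular parallelepiped whose base is a $(d-1)$-cube of side $a$ with unit normal $n$. Let $D_R$ be the event that no open path in $NR$ joins the upper and lower halves of its boundary. Wouts \cite[Theorem 1.3 and Proposition 1.5]{W2} proved that
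\begin{equation}\label{tau}
-(aN)^{1-d}\log\phi^\w_{NR}(D_R)\to\tau(n)>0
\end{equation}
in probability, whatever the height of $R$. He also proved that the homogeneous extension of $\tau$ is convex. (We round centers to lattice points and sides to integers.) The function $\tau$ has the symmetries of the lattice. Closing a flat layer shows that $\tau(e_1)\le\beta$.

A \emph{shape} is a finite union of convex bodies. A \emph{wall set} $\Sigma$ is a finite union of compact Jordan measurable subsets of hyperplanes. After a small translation we may assume that these hyperplanes contain no rational point. Let $\QQ_\Sigma$ be $\QQ$ conditioned on all edges that meet $N\Sigma$ being deleted. Projecting along each axis shows that the conditioning has probability at least
\begin{equation}\label{cost}
\exp\big(-L(|\Sigma|_1+o(1))N^{d-1}\big),\qquad|\Sigma|_1:=\int_\Sigma\|n\|_1\,d\mathcal H^{d-1}.
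\end{equation}
In this section $J$ has law $\QQ_\Sigma$. For a set $S$ of finite perimeter, with reduced boundary $\pd^\star S$ and outer normal $n_S$, put
\[
\sF(S)=\int_{\pd^\star S\sm\Sigma}\tau(n_S)\,d\mathcal H^{d-1},\qquad\sE(S)=\sF(S)-\beta m^*|S|.
\]
For open $\Omega$, $\sF_\Omega$ is the same integral restricted to $\Omega$. These functionals are lower semicontinuous in $L_1$ and submodular. See \cite{AFP} for the facts we use about sets of finite perimeter.

\subsection{The effect of boundary conditions}

The next lemma is a version for random couplings of the decoupling lemma of \cite{CP}.

\begin{lemma}\label{decouple}
Let $R'\subset\Int R$ be concentric parallelepipeds disjoint from $\Sigma$, and let $\eta>0$. With high probability, every event $A$ depending on the edges of $NR'$ satisfies $\phi^\f_{NR}(A)\le e^{\eta N^{d-1}}\phi^\w_{NR}(A)$.
\end{lemma}
\begin{proof}
Let $V=N(R\sm R')$. Given any two boundary conditions on $V$, we can couple their configurations between the free and wired ones, $\omega^\f\le\omega^\w$, by exploring from the boundary. All four then agree off the cluster $\sC$ of the boundary in $\omega^\w$.

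By \eqref{cg}, with probability $1-o(1)$ all boxes well inside $V$ are $\eps$-good for both $\omega^\f$ and $\omega^\w$. In that case $\omega^\f$ has a cluster $\sC'$ of density at least $m^*-C\eps$, while the big sites of $\omega^\w$ have density at most $m^*+C\eps$. So $|\sC\sm\sC'|\le C\eps N^d$.

Let $\varphi^\f$ and $\varphi^\w$ be the joint measures on $NR$, with a fair spin on every cluster. Couple $\varphi^\f(\cdot\mid A)$ and $\varphi^\w$ by first sampling the edges outside $V$ and then using the coupling above. Give equal spins to the common clusters, and to the two clusters that contain $\sC'$. The expected number of spin disagreements in $V$ is at most $C\eps N^d$. By averaging, there is a parallelepiped $Q$ between $NR'$ and $NR$ on whose outer vertex boundary it is at most $C\eps N^{d-1}$.

Let $G$ be the probability of $A$ given the spins on this boundary. It is the same function under both measures, and changing one spin changes $\log G$ by at most $C$. Since $\varphi^\f(1/G\mid A)=1/\phi_{NR}^\f(A)$, two applications of Jensen's inequality give
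\[
\log\phi_{NR}^\f(A)\le\varphi^\f(\log G\mid A)\le\varphi^\w(\log G)+C\eps N^{d-1}\le\log\phi_{NR}^\w(A)+C\eps N^{d-1}.\qedhere
\]
\end{proof}

\subsection{Large deviations}

Let $\Omega$ be the interior of a shape, and let $g$ be bounded and Riemann integrable on $\Omega$. With $g_N(x)=g(x/N)/N$, put
\[
\Psi_N(g)=N^{1-d}\log\frac{Z^{-,g_N}_{N\Omega}}{Z^{-,0}_{N\Omega}},\qquad G(S)=\frac{\beta m^*}2\int_\Omega g\,(2\cdot1_S-1).
\]

\begin{proposition}\label{LD}
For every shape $U\subset\Omega$ and every $\eta>0$, with high probability,
\[
G(U)-\sF(U)-\eta\le\Psi_N(g)\le\sup_{S\subset\Omega}\,[G(S)-\sF_\Omega(S)]+\eta.
\]
\end{proposition}
\begin{proof}
\emph{The phase profile.} Let $\varphi$ be the zero-field joint measure in $N\Omega$ with minus boundary condition. The ratio of partition functions is $\varphi[\exp(\frac\beta2\sum g_N\sigma)]$. Averaging over the spins of clusters without big sites contributes a factor $\exp(O(N^{d-2}\log^dN))$. So we may restrict the sum to clusters with big sites. The sites of these clusters that are not big lie in a set of density $O(\eps)$ on the event $\sG_\eps$ below, and will be absorbed in the error terms.\footnote{Indeed, every site of a cluster of $\ell_\infty$-diameter at least $2\log N$ is big, so one may equally restrict the sum to these clusters. The density bounds behind \eqref{cg} hold for either threshold, and we include both in the definition of a good box.}

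Call a box \emph{inner} if its $3K$-neighborhood lies in $N(\Omega\sm\Sigma)$. Only $O((N/K)^{d-1})$ other boxes meet $N\Omega$. Apply \eqref{cg} to well separated boxes, and use $K^{d-1}\gg\log N$, a union bound and Markov's inequality. For all $\eps$ and $T$ we obtain $A$ such that, with high probability,
\[
\varphi\big(\text{more than $A(N/K)^{d-1}$ inner boxes are $\eps$-bad}\big)\le e^{-TN^{d-1}}.
\]
Fix $T$ much larger than $\beta\|g\|_\infty|\Omega|+\sF(U)$. Let $\sG_\eps$ be the event that there are few bad boxes in this sense, both for $\eps$ and for $\eps_0$. Its complement can be neglected.

Let $S_N\subset\Omega$ be the union, scaled by $1/N$, of the inner $\eps_0$-good boxes whose giant has spin plus. On $\sG_\eps$:
\begin{enumerate}
\item the perimeter of $S_N$ is at most a constant $A'$ that does not depend on $\eps$;
\item at most $C\eps N^d$ big sites $x$ have $\sigma(x)\ne2\cdot1_{S_N}(x/N)-1$;
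\item the restricted sum $\frac\beta2\sum g_N\sigma$ equals $N^{d-1}(G(S_N)+O(\eps))$.
\end{enumerate}

\emph{Upper bound.} Subsets of $\Omega$ with perimeter at most $A'$ form a compact set in $L_1$. By (i), (iii) and a finite cover, it suffices to find for each such $S$ a number $\delta>0$ such that, for $\eps\le\delta$ and with high probability,
\begin{equation}\label{locUB}
\varphi(|S_N\triangle S|\le\delta,\ \sG_\eps)\le\exp\big(-(\sF_\Omega(S)-\eta/2)N^{d-1}\big).
\end{equation}
Fix a small $\kappa$. De Giorgi's theorem and Vitali's covering theorem give finitely many disjoint parallelepipeds $R_j\subset\Omega\sm\Sigma$, of base side $a_j$, normal $n_j$ and half-height $\kappa a_j$, such that
\[
\sum\tau(n_j)a_j^{d-1}\ge\sF_\Omega(S)-\kappa,\qquad\sum a_j^{d-1}\le A'+1,
\]
and such that $S\cap R_j$ differs from the lower half of $R_j$ by a volume at most $\kappa^2a_j^d$.

Consider one of them, $R$. Let $R'$ be concentric, with base side $(1-\kappa)a$ and half-height $\kappa a/2$. Call a big site of $NR$ \emph{wrong} if it is plus in the upper half or minus in the lower half. If $\delta$ is small, the event in \eqref{locUB} and (ii) allow at most $3\kappa^2(aN)^d$ wrong sites. So each half of $NR'$ has a horizontal slice of unit thickness with at most $C\kappa(aN)^{d-1}$ of them.

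An open path that crosses $NR'$ vertically consists of big sites of equal spin, so it meets a wrong site in one of the two slices. Closing the edges at these sites therefore produces the event $D'$ that $NR'$ has no open vertical crossing. Counting the possible sets of edges, we see that this property of the edges of $NR'$ has probability at most
\[
\exp\big(C\kappa\log(1/\kappa)(aN)^{d-1}\big)\,\phi^\f_{NR}(D')
\]
under any boundary condition on $NR$. Lemma~\ref{decouple} lets us replace $\f$ by $\w$. Now close the $C\kappa(aN)^{d-1}$ edges that cross the lateral faces of $NR'$, or cross the middle plane outside $NR'$. This turns $D'$ into $D_R$. Apply \eqref{tau}, multiply over $j$ and take $\kappa$ small to obtain \eqref{locUB}.

\emph{Lower bound.} The boundary of $U$ lies in finitely many convex surfaces. We can thus cover $\pd U\sm\Sigma$, except for a compact set of area at most $\kappa$, by parallelepipeds as above. We may require that each has its bottom face in $U$ and its top face outside $U$, and that $\sum\tau(n_j)a_j^{d-1}\le\sF(U)+\kappa$. Impose all the events $D_{R_j}$. Close the edges that cross the lateral faces or the exceptional set. By FKG and \eqref{tau}, this has probability at least $\exp(-(\sF(U)+C\kappa)N^{d-1})$.

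No open path now joins $N(U\sm\bigcup R_j)$ to the complement of $N(U\cup\bigcup R_j)$. Give spin plus to the clusters that contain a giant and meet the first set, and spin minus to all other giants. This costs at most $\exp(C(N/K)^d)=\exp(o(N^{d-1}))$. On $\sG_\eps$ it gives $|S_N\triangle U|\le C\kappa$, and (iii) completes the proof.
\end{proof}

\subsection{Stable shapes}

A shape $U$ is \emph{stable} if $\sE(S)>\sE(U)$ for every $S\subset U$ of finite perimeter with $|U\sm S|>0$.

\begin{proposition}\label{fill}
Let $U$ be stable and let $\Omega\supset U$ be the interior of a shape. Then
\[
N^{-d}\,\QQ_\Sigma\Big[\mu^{-,h}_{N\Omega}\Big(\sum_{x\in NU}\sigma(x)\Big)\Big]\to m^*|U|.
\]
\end{proposition}
\begin{proof}
The upper bound follows from monotonicity and \eqref{local}. For the lower bound, let $g_s$ equal $s$ on $U$ and $-M$ on $\Omega\sm U$. The function $s\mapsto\Psi_N(g_s)$ is convex. By monotonicity in the field, its derivative at $1$ is at most $\frac\beta2N^{-d}\mu_{N\Omega}^{-,h}(\sum_{NU}\sigma)$.

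By compactness and lower semicontinuity, as $M\to\infty$,
\[
\sup_{S\subset\Omega}\Big[\beta m^*\int_Sg_s-\sF_\Omega(S)\Big]\downarrow\psi(s):=\max_{S\subset U}\,[s\beta m^*|S|-\sF(S)].
\]
Stability says that $U$ is the only maximizer for $s=1$. So maximizers converge to $U$ as $s\uparrow1$, and $\psi'(1-)=\beta m^*|U|$. For $s<1$, Proposition~\ref{LD} gives
\[
\Psi_N(g_1)-\Psi_N(g_s)\ge\psi(1)-\psi(s)-(1-s)\tfrac12\beta m^*|U|-\eta
\]
with high probability, where $\eta$ is as small as we like when $M$ is large. Divide by $1-s$, and let $\eta\to0$ and then $s\uparrow1$.
\end{proof}

\section{Catalysts}\label{sec:cat}

\subsection{Sweeping a chamber}

Put $\hat\tau=\tau/\tau(e_1)$ and $\rho=\tau(e_1)/(\beta m^*)\le1/m^*$. In this section lengths are measured in units of $\rho$, and constants depend only on $d$. After normalization, $\sF$ has surface tension $\hat\tau$ and $\sE(S)=\sF(S)-|S|$.

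Let $|\cdot|$ be the norm dual to $\hat\tau$. Its balls $B(a,r)$ are the Wulff shapes. By symmetry and convexity, $\|x\|_\infty\le|x|\le\|x\|_1$. Put $R=d+1$.

\begin{definition}
A \emph{catalyst} is a wall set $\Sigma$ together with an increasing family $(U_t)_{0\le t\le1}$ of stable shapes, with $|U_t|$ continuous, such that
\begin{enumerate}
\item $U_0$ is convex;
\item $U_1\supset B(a,R)$, where $a$ is joined to infinity by a path that stays at distance more than $R$ from $\Sigma$.
\end{enumerate}
Its \emph{width} $w$ is the largest area of a section $U_0\cap\{x_1=s\}$.
\end{definition}

We prove stability by calibration.

\begin{lemma}\label{calib}
Let $U$ be a stable shape or empty. Let $G$ be a convex body whose interior avoids $\Sigma$. Let $z$ be a Lipschitz vector field on $G$ with $|z|\le1$, and with $\dv z<1$ almost everywhere on $G\sm U$. Suppose that almost every $x\in\pd G\sm\Int U$, with outer normal $n$, satisfies one of the following:
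\begin{enumerate}
\item $z\cdot n=\hat\tau(n)$;
\item $x\in\Sigma$ and $z\cdot n\ge0$;
\item $x\in\Int(U\cup G)\sm\Sigma$.
\end{enumerate}
Then $U'=U\cup G$ is stable.
\end{lemma}
\begin{proof}
For $S\subset U'$, submodularity gives $\sE(S)\ge\sE(S\cup U)+\sE(S\cap U)-\sE(U)$. Since $U$ is stable, we may assume that $S\supset U$. Let $A=U'\sm S\subset G\sm U$ have positive volume.

A point of $\pd^\star A$ contributes to $\sF(S)-\sF(U')$ in one of three ways. On $\Sigma$ it contributes $0$, and there $z\cdot n_A\ge0$. On $\pd^\star U'\sm\Sigma$ it contributes $-\hat\tau(n_A)$, and there (i) holds. Elsewhere it contributes $\hat\tau(n_A)$. In each case the contribution is at least $-z\cdot n_A$. By the divergence theorem, $\sF(S)-\sF(U')\ge-\int_A\dv z>-|A|$.
\end{proof}

Adding walls outside $\Int U$ preserves the stability of $U$ and of every stable shape inside it. Indeed, for such a shape the new walls lower its energy at least as much as they lower the energy of any subset.

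Let $\sC$ be a convex polyhedral cone with apex $a$, or all of $\RR^d$. If its lateral boundary is made of walls, then $\sC\cap B(a,t)$ is stable for $t>d$: take $z=(x-a)/t$. Starting from such a shape, we enlarge the current shape $U$ by \emph{sweeping} chambers of three kinds, increasing a parameter $t$.

\emph{Sectors.} Here $G=\sC\cap H\cap B(a,t)$, where $H$ is a half-space and $|x-a|>d-1$ on $\sC\cap H$. Take $z=(x-a)/|x-a|$, whose divergence is $(d-1)/|x-a|$. The lateral boundary lies in $\pd\sC$ and the \emph{inlet} in $\pd H$.

\emph{Triangles}, for $d=2$. Here $z$ is constant, with $|z|=1$ and $z\cdot n=\hat\tau(n)$. One side, the \emph{outlet}, has outer normal $n$. The lateral side is parallel to $z$, and the third side is the inlet. Let $G$ be the part of the triangle where $x\cdot n\le t$.

\emph{Balls.} If $B(a,r)\subset U$ with $r>d-1$, take $G=B(a,t)$ and $z=(x-a)/\max\{|x-a|,r\}$. By repeating this we can slide a ball of radius $R$ along any path that stays at distance more than $R$ from the walls.

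Before sweeping a chamber, we add to $\Sigma$ the part of its lateral boundary that is not in $\Int U$. Lemma~\ref{calib} then applies for all $t$, provided that two conditions hold. The interior of the chamber must avoid the old walls. The inlet must be free of walls and have $U$ on its outer side.

\subsection{Horns}

\begin{proposition}\label{horn}
For $0<\alpha\le1/(10d)$ there is a catalyst of width at most $C\alpha^{d-1}$, with $|\Sigma|_1\le C$ if $d\ge3$ and $|\Sigma|_1\le C\log(1/\alpha)$ if $d=2$.
\end{proposition}
\begin{proof}
Put $\alpha_k=2^k\alpha$, for all $k\ge0$ with $\alpha_k\le1/(10d)$. Put $a_k=6Rk$ and
\[
\sC_k=\Big\{x:\max_{i\ge2}|x_i|\le\alpha_k(x_1-a_k)\Big\},\qquad G_k=\sC_k\cap\{x_1\ge a_k+R\}\cap B(a_ke_1,10R).
\]
Start from $U_0=\sC_0\cap B(0,R)$ and sweep the sectors $G_0,G_1,\dots$ in turn.

On $\sC_k$ we have $x_1-a_k\le|x-a_ke_1|\le1.1(x_1-a_k)$. So $G_k$ contains the part of $\sC_k$ where $R\le x_1-a_k\le9R$. The inlet of $G_{k+1}$ lies at $x_1=a_k+7R$ and has half-width $2\alpha_kR$, so it is interior to $G_k$. The walls of $G_k$ lie in $\{x_1\le a_k+10R\}$, where $\sC_{k+1}$ is strictly inside $\sC_k$. Earlier walls lie behind the inlet. So each sweep is allowed, and the $k$th adds walls of area at most $C\alpha_k^{d-2}$.

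The last cone has slope at least $1/(20d)$. Sweep it up to a large radius depending only on $d$. It then contains a ball of radius $R$ that can slide to infinity along the axis.
\end{proof}

\subsection{Folded horns}

\begin{proposition}\label{fold}
Let $d=2$ and let $\eps>0$ be small. For $0<w_0<\eps^4$ there is a catalyst of width at most $Cw_0$ with
\[
|\Sigma|_1\le(1+C\eps)\log(1/w_0)+C_\eps,
\]
where $C_\eps$ depends only on $\eps$.
\end{proposition}
\begin{proof}
We alternate nearly horizontal passes with half-turns, and stack the passes from bottom to top. Before pass $k\ge1$ we shall have the following.
\begin{enumerate}
\item There is a straight wall $\Gamma_k$ with an endpoint $P_k$, of slope at most $w_k$ in absolute value and of horizontal length between $\eps-C\eps^3$ and $\eps$.
\item In the open vertical strip over $\Gamma_k$, nothing has been built above $\Gamma_k$.
\item The segment from $P_k$ to $P_k+w_ke_2$ is free of walls, and has $U$ on the side away from this strip.
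\end{enumerate}
We describe the case in which $P_k$ is the left end of $\Gamma_k$. The other case is its mirror image.

\emph{The pass.} Let $a$ be the point on the line of $\Gamma_k$ at horizontal distance $1+\eps$ to the left of $P_k$. Take the sector with apex $a$, lower side $\Gamma_k$, and the segment in (iii) as inlet. Let $P=P_{k+1}$ be the point of its upper side whose abscissa is $C_0w_k$ short of the right end of $\Gamma_k$, with $C_0$ a large absolute constant. Sweep up to radius $|P-a|$. The front stays within horizontal distance $Cw_k$ of $P$. Only the upper side is a new wall, and we call it $\Gamma_{k+1}$. The vertical distance from $P$ to $\Gamma_k$ is
\[
w'=w_k(1+\eps+O(\eps^2)).
\]

\emph{The turn.} Let $z_0$ point to the right along $\Gamma_k$, with $|z_0|=1$. Let $n_0$ be a unit normal to $B(0,1)$ at $z_0$. The line through $P$ with normal $n_0$ meets $\Gamma_k$ at a point $A_0$. By convexity of the ball, the segment $PA_0$ has already been swept.

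Rotate the ray $PA_0$ anticlockwise about $P$, in steps of angle at most $\eps^2$, through the horizontal position and on to the upward vertical. Let $n_0,\dots,n_m$ be the forward unit normals of these rays. Choose $z_j$ with $|z_j|=1$ and $z_j\cdot n_j=\hat\tau(n_j)$. Let $A_j$ be the point on the $j$th ray such that $A_j-A_{j-1}$ is parallel to $z_j$. Sweep the triangles $PA_{j-1}A_j$ in turn, with outlets $PA_j$. The $z_j$ turn anticlockwise from $z_0$, so the triangles lie above $\Gamma_k$.

Put $\ell_j=\|A_j-P\|_2\,\hat\tau(n_j)$. The flux of $z_j$ is the same through inlet and outlet, so $\ell_j/\ell_{j-1}=z_j\cdot n_{j-1}/\hat\tau(n_{j-1})$. Also
\[
0\le\hat\tau(n_{j-1})-z_j\cdot n_{j-1}\le(z_{j-1}-z_j)\cdot(n_{j-1}-n_j)\le\eps^2\|z_j-z_{j-1}\|_2.
\]
The sum of $\|z_j-z_{j-1}\|_2$ is at most the perimeter of $B(0,1)$, hence at most $8$. Since $\ell_0=w'z_0\cdot e_1=w'(1+O(w_k))$, the last outlet has length
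\begin{equation}\label{gain}
w_{k+1}=\ell_m=w_k(1+\eps+O(\eps^2)).
\end{equation}
The turn stays within distance $Cw_k$ of $P$, so it lies in the strip over $\Gamma_k$. Its walls have total length at most $Cw_k$.

\emph{Iteration.} Properties (ii) and (iii) now hold for $k+1$. We stop as soon as $w_k\ge\eps^4$, so $\sum w_k\le C\eps^3$ by \eqref{gain}. This bounds the total shortening of the passes. The slope of $\Gamma_k$ changes by the increasing amounts $w_k/(1+\eps)$ with alternating signs. Hence (i) also persists.

For pass $0$, use the cone with apex $(-3,0)$ between the horizontal axis and the line through $(0,w_0)$. Put a wall on the axis up to $(1,0)$. Let $U_0$ be the part of the cone within radius $3$, sweep until the upper side reaches abscissa $\eps$, and turn as above. Let $\Gamma_1$ be the part of the upper side over $[0,\eps]$.

Stop the last turn at its horizontal ray. Its outlet has length at least $cw_k$ and nothing lies above it. The rest of the construction rises at most $Cw_k$ higher than this outlet. So the sectors of Proposition~\ref{horn} can be attached to its middle, pointing upward, with $\alpha=c'w_k$ for a small constant $c'$. They add at most $C_\eps$ to $|\Sigma|_1$.

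By \eqref{gain} there are at most $(1+C\eps)\eps^{-1}\log(1/w_0)+2$ passes. Each adds at most $\eps(1+C\eps^4)$ to $|\Sigma|_1$, and all the turns together add $O(\eps^3)$.
\end{proof}

\section{Growth and rescaling}\label{sec:growth}

We return to the original unit of length, so that $|\Sigma|_1$ and $w$ are multiplied by $\rho^{d-1}$.

\subsection{A block dynamics}

Fix a small $\delta>0$ and put $\ell=\lceil\delta N\rceil$. Let $\Pi_s$ be the set of sites with some coordinate equal to $s$ modulo $\ell$. \emph{Round} $s\in\ZZ$ resamples, from the conditional Ising measure, first the even sites of $\Pi_s$, then its odd sites, and then each of the cubes that form its complement. By Section~\ref{sec:cens}, censored Glauber dynamics performs a round in time $\exp(C\ell^{d-1})$, with error $e^{-N^d}$ per block. These errors are negligible, since we shall use only $\exp(O(N^{d-1}))$ blocks.

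Resample each block site by site in lexicographic order, with one uniform variable per site and round. This couples the block dynamics in all finite sets $\Lambda$ with minus boundary condition, monotonically in $\Lambda$ and in the initial state. Coupling from the past gives stationary processes $\xi^\Lambda_n\sim\mu^{-,h}_\Lambda$. They increase with $\Lambda$ and depend only on the couplings and variables attached to $\Lambda$.

A process in a larger set has \emph{captured} $\Lambda$ once it is above $\xi^\Lambda$. It then stays above $\xi^\Lambda$ forever. For a shape $U$, let $U^\eta$ be its open $\eta$-neighborhood.

\begin{lemma}\label{step}
Let $U\subset U'$ be stable, with $|(U')^\eta\sm U|\le\delta^d$. Put $\Lambda=NU^\eta$ and $\Lambda'=N(U')^\eta$. Start the block dynamics in $\Lambda'$ from $\xi^\Lambda_{n_0}$ at round $n_0$. With probability $1-o(1)$ over $J\sim\QQ_\Sigma$ and the dynamics, it equals $\xi^{\Lambda'}$ after $\exp(C\ell^{d-1})$ rounds. The constant $C$ does not depend on $\delta$, and the estimate is uniform in $n_0$ and under lattice translations of $\Lambda$, $\Lambda'$ and the walls.
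\end{lemma}
\begin{proof}
Our process lies between $\xi^\Lambda$ and $\xi^{\Lambda'}$. By Proposition~\ref{fill}, the expected number of disagreements between these two in $NU$ is $o(N^d)$. All other disagreements lie in $\Lambda'\sm NU$, which has at most $2\ell^d$ sites.

Each site is within distance one of $\Pi_s$ for at most $3d$ residues $s$. So there is a residue for which the $1$-neighborhood of $\Pi_s$ contains at most $C\ell^{d-1}$ sites of $\Lambda'\sm NU$, and an expected number $o(N^{d-1})$ of disagreements in $NU$. Call a round with this residue \emph{favorable} if, when it starts, this neighborhood contains at most $2C\ell^{d-1}$ disagreements. Each such round is favorable with probability $1-o(1)$. By Markov's inequality, at least half of them are favorable with probability $1-o(1)$.

In a favorable round, consider the sites of $\Pi_s\cap\Lambda'$ within distance one of a disagreement. With conditional probability at least $\exp(-C'\ell^{d-1})$, their variables force a minus spin whatever the neighbors are. The two processes in $\Lambda'$ then agree on $\Pi_s$. Once the cubes have been resampled, they agree everywhere. Among $\exp(2C'\ell^{d-1})$ rounds this happens with probability $1-o(1)$.
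\end{proof}

\subsection{Growth on a rescaled lattice}

\begin{proposition}\label{upper}
Every catalyst gives $\lambda^+\le\max\{L|\Sigma|_1/d,\ C_d\beta w\}$.
\end{proposition}
\begin{proof}
Put $r=(d+1)\rho$. Slide the final ball until its center is a point of $\ZZ^d$ far to the right of $\Sigma$, and translate so that this center is the origin. Divide the family $(U_t)$, and the family $B(0,t)$, $r\le t\le r+1$, into finitely many steps of volume at most $\delta^d/2$. Then take $\eta$ small. Lemma~\ref{step} applies to every step. We say that $U$ is captured when $NU^\eta$ is.

Let $\lambda>L|\Sigma|_1/d$ and $M=\exp(\lambda N^{d-1})$. The \emph{candidates} are the points $y\in[-2M,-M]^d$ of a fixed sublattice, sparse enough that the translates of the catalyst are well separated. Let $W_y$ be the event that the edges meeting $N(\Sigma+y)$ are deleted. These events are independent. By \eqref{cost}, the expected number that occur tends to infinity.

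Work in a large finite cube with minus boundary condition. First censor all updates outside the sets $N(U_0^\eta+y)$. These sets equilibrate in time $N^C\exp(C_d\beta wN^{d-1})$, by Section~\ref{sec:cens} with the lexicographic order. Then run the block dynamics. We may couple it so that each $U_0+y$ is captured at round $0$.

Fix $y$ and condition on $W_y$. By Lemma~\ref{step}, with probability $1-o(1)$ the ball $B(y,r)$ is captured by round $n_1=\exp(C\ell^{d-1})$. Call a point $v\in y+\mathbb N^d$ \emph{open} if the steps from $B(v,r)$ to $B(v,r+1)$ all succeed when started at round $n_1(1+\|v-y\|_1)$. If $v$ is open and $B(v,r)$ is captured by that round, then every $B(v+e_i,r)$ is captured $n_1$ rounds later. These events do not involve the conditioned walls. They have a bounded range of dependence and probability $1-o(1)$.

Fix a monotone lattice path from $(y_2,\dots,y_d)$ to $0$. Its product with the first coordinate is a rectangle of $\ZZ^2$, with bounded aspect ratio and with $y$ and $0$ as opposite corners. We use the contour argument for oriented percolation \cite[Section 10]{Dur}. If no open oriented path leads from $y$ to $0$, a dual path separates the two corners. If its length is $k$, it is adjacent to at least $ck$ closed points, and there are at most $C^k$ such paths. So the origin is reached with probability $1-o(1)$, uniformly in $y$.

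The expected number of $y$ for which $W_y$ occurs but the origin is not reached is thus negligible compared with the expected number for which $W_y$ occurs. The latter count is binomial. Hence $B(0,r)$ is captured with probability $1-o(1)$, by a time
\[
t\le N^C\exp(C_d\beta wN^{d-1})+CM\exp(C\ell^{d-1}).
\]
By censoring, translation invariance and Proposition~\ref{fill} with no walls, $m_h(t)\ge m^*-o(1)$. Finally let $\delta\to0$.
\end{proof}

\section{Restricted ensembles and traps}\label{sec:lower}

In this section $p\ge p_0>\pc$ and $\beta$ is large. Constants depend on $d$ and $p_0$, but not on $p$ or $\beta$.

\subsection{A criterion for metastability}

Fix $\lambda>0$ and $t=\exp(\lambda N^{d-1})$. Information travels at bounded speed. So, up to an error $o(1)$ in $m_h(t)$, we may work on a torus $\TT$ whose side is about $Ct$ and is a multiple of $K_0$. Write $\sigma^x$ for $\sigma$ with the spin at $x$ flipped.

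\begin{lemma}\label{ensemble}
Suppose that with high probability there are a set $D\subset\TT$, at distance at least $N$ from the origin, and a nonempty set $\sR$ of configurations that are plus on $D$. Let $\nu$ be the Ising measure on $\TT$ conditioned on $\sR$. Assume that
\begin{enumerate}
\item $\nu(\sigma^x\notin\sR)\le\exp(-(d+2)\lambda N^{d-1})$ for all $x\notin D$;
\item the $\QQ$-average of $\nu(\text{a plus $J$-path joins $0$ to distance }r)$ tends to zero as $h\to0$ and then $r\to\infty$.
\end{enumerate}
Then $\lambda\le\lambda^-$.
\end{lemma}
\begin{proof}
Freeze the spins in $D$ at plus and start from $\nu$. This process dominates $\sigma_t$. If jumps out of $\sR$ are suppressed, it is stationary. By (i), the expected number of suppressed jumps before time $t$ is $o(1)$. So $m_h(t)\le\QQ[\nu(\sigma(0))]+o(1)$.

Fix $r$. By (i) and finite energy, with $\nu$-probability $1-o(1)$ every modification inside $\Delta_r$ stays in $\sR$. In that case the conditional law in $\Delta_r$ is an Ising measure. Explore the plus $J$-cluster of the boundary of $\Delta_r$. If it misses the origin, the remaining region has minus boundary condition. Therefore
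\[
\nu(\sigma(0))\le\mu^{-,h}_{\Delta_r}(\sigma(0))+2\nu(\text{a plus $J$-path joins $0$ to distance }r)+o(1).
\]
Now use (ii) and \eqref{local}.
\end{proof}

\subsection{A lower bound in every dimension}

\begin{proposition}\label{lower}
For $\beta\ge\beta_0(p_0)$ we have $\lambda^-\ge c\min\{\beta,L\}$.
\end{proposition}
\begin{proof}
An edge is \emph{broken} if it is undeleted and its two spins differ. Call a block $B_i$ \emph{clean} if it is regular and $B_i'$ contains no broken edge. Its \emph{sign} is the common spin of the long $J$-paths in $B_i'$. Clean blocks that are $*$-adjacent have the same sign. A \emph{defect} is a $*$-component of blocks that are not clean. Its \emph{hull} is the complement of its outer hole.

Let $n=\gamma N^{d-1}$, with $\gamma$ a small constant. If all defects have at most $n$ blocks, the blocks outside all hulls are clean and $*$-connected. Let $\sR$ be the set of such configurations for which these blocks have sign minus, and take $D=\emptyset$.

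Let $\Gamma$ be a $*$-connected set of $m\le n$ blocks, at most half of them irregular. We claim that
\begin{equation}\label{peierls}
\nu(\Gamma\text{ is a defect})\le e^{-c\beta m}.
\end{equation}
Suppose that $\Gamma$ is a defect of $\sigma$, and let $V$ be the union of its blocks. Then $V$ contains at least $cm$ broken edges. The rim of each hole $H$ has a sign $s_H$; let $s_0$ be that of the outer hole.

Split the undeleted edges that touch $V$ into connected pieces. If a piece has diameter at least $K_0/2$, each of its sites in a hole $H$ starts a long $J$-path in an enlarged rim block, and so has spin $s_H$. A smaller piece that meets a hole lies in one enlarged rim block. It has no broken edge and meets no other hole.

Define $\sigma'=s_0s_H\sigma$ on each hole $H$ and on the smaller pieces that meet it. Put $\sigma'=s_0$ on the rest of $V$. This removes the broken edges of $V$ and creates none, so $\sigma'\in\sR$. The map is at most $C^m$ to one. It changes only spins in the hull, which has at most $Cm^{d/(d-1)}$ sites. So the field contributes at most $C\beta\gamma^{1/(d-1)}m$ to the logarithm of the ratio of weights. For small $\gamma$ and large $\beta$ this proves \eqref{peierls}.

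One flip changes the status of boundedly many blocks. It can thus leave $\sR$ only if a defect near the flipped site has at least $n/C$ blocks. If $\lambda\le cL$, Lemma~\ref{regular} shows that with high probability every $*$-connected set of at least $n/C$ blocks in $\TT$ has fewer than half of its blocks irregular. Then $\sR$ contains the all-minus configuration. Summing \eqref{peierls} gives $\nu(\sigma^x\notin\sR)\le e^{-c\beta n}$, which is condition (i) of Lemma~\ref{ensemble} when $\lambda\le c\beta$.

A long plus $J$-path cannot visit a clean block of sign minus. If it joins $0$ to distance $r$, it therefore lies in the hull of a single defect, which has at least $cr$ blocks. Lemma~\ref{regular} and \eqref{peierls} give condition (ii).
\end{proof}

\subsection{Traps in the plane}

Let $d=2$ and identify edges with their duals. For finite $U\subset\ZZ^2$, the \emph{contours} of $U$ are the connected components of its edge boundary $\pd U$. A contour $\gamma$ bounds a unique finite set $I(\gamma)$, with $|I(\gamma)|\le|\gamma|^2/16$. The set $U$ is the symmetric difference of these sets. The \emph{hull} of $\gamma$ is $\gamma$ together with the part of the plane that it surrounds. For an edge set $W$, put $J(W)=\sum_{e\in W}J(e)$.

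Given a finite edge set $Z$, put $F(U)=|\pd U\sm Z|$. Let $\sA(f)$ consist of the sets that can be reached from $\emptyset$ by adding or removing one site at a time, keeping $F\le f$.

\begin{lemma}\label{runs}
Let $U\in\sA(f)$.
\begin{enumerate}
\item If $F(U)+|\pd I|\le f$, then $U\triangle I\in\sA(f)$. If $\gamma$ is a contour of $U$ disjoint from $Z$, then $U\triangle I(\gamma)\in\sA(f)$.
\item Let $D\subset U$, and let $z$ count the incidences between sites of $U\sm D$ and edges of $Z$. Then $2|U\sm D|\le(f+1)(z+F(D)+F(U))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Intersecting a set with a lexicographic half-plane does not increase its perimeter. So $I$ can be built or dismantled site by site through sets of perimeter at most $|\pd I|$. For the second claim, note also that $F(U)=F(U\triangle I(\gamma))+|\gamma|$.

(ii) A \emph{run} is a maximal horizontal or vertical path in $U\sm D$ that uses no edge of $Z$. Each site lies in one run of each direction. Counting their ends shows that there are at most $(z+F(D)+F(U))/2$ runs. Let $k$ be $|U\sm D|$ divided by the number of runs.

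Repeatedly discard a run that has fewer than $k$ remaining sites, together with those sites. This cannot exhaust $U\sm D$. It leaves a nonempty core that meets every run in no site or in at least $k$ sites. Follow a path from $\emptyset$ to $U$ until it first contains all the core sites of some run that meets the core. At least $k$ runs cross this one at core sites. Each of them is now partly filled, and at most one is completely filled. Hence $k-1\le F\le f$.
\end{proof}

\begin{proposition}\label{plane}
Let $d=2$.
\begin{enumerate}
\item If $\beta\ge CL$, then $\lambda^-\ge cL\log(\beta/L)$.
\item For small $\eps>0$, if $L$ and $\beta/L$ are large enough in terms of $\eps$, then $\lambda^-\ge(\frac12-C\eps)L\log(\beta/L)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We treat both cases together. In case (i) take $\eps=1/10$, a small constant $c_1$, and $q=5/c_1$. In case (ii) take $c_1=1-\eps^3$ and $q=1+\eps$. Put
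\[
\kappa=c_1q-1-(1-c_1)\frac q{q-1}.
\]
Then $\kappa>2$ in case (i), and $\kappa\ge\eps-C\eps^2$ in case (ii).

\emph{Step 1: the weak part of the environment.} An edge set $W$ is \emph{weak} if $J(W)\le c_1|W|$. A connected set is \emph{large} if its diameter is at least $N^{1/3}$. We claim that, with high probability, the following holds for every square of side $N^4$ in $\TT$. Each weak set whose components are large and meet the square has at most $aN$ edges, of which at most $bN$ are deleted. Here
\[
a=b=C\lambda/L\ \text{ in case (i)},\qquad b=(2+\eps)\lambda/L,\quad a=b/\eps^3\ \text{ in case (ii)}.
\]
There are $O(e^{2\lambda N})$ squares. A set of $m$ edges has at most $m/N^{1/3}$ large components, so there are $e^{o(m)}$ choices for their positions.

In case (i), each regular block met by $W$ has an undeleted edge of $W$ nearby. If $c_1$ is small, a weak set therefore meets at least $c|W|$ blocks, more than half of them irregular, and Lemma~\ref{regular} applies. In case (ii), a weak set with $k$ deleted edges has at most $k/\eps^3$ edges. The probability that there is such a set for a given square is at most $\exp(-k(L-C/\eps^3))$. This proves the claim. The same estimates show that a weak connected set of diameter at least $r$, whose hull comes within distance $r'$ of the origin, exists with probability at most $C(1+r')^2e^{-cr}$.

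Let $W^*$ maximize $c_1|W|-J(W)$ among the edge sets of $\TT$ whose components are all large, the empty set included. Its components are weak. By maximality, if all components of $W$ are large, then
\begin{equation}\label{max}
J(W\sm W^*)\ge c_1|W\sm W^*|.
\end{equation}
Link components of $W^*$ that are within distance $N^2$ of each other. By the claim, each resulting \emph{group} has diameter at most $N^3$, at most $aN$ edges, and at most $bN$ deleted edges. With high probability no group is within distance $N^2$ of the origin.

\emph{Step 2: a trap around each group.} Fix a group $W_0$, and define $F$ and $\sA$ with $Z$ its set of deleted edges. Put
\[
f_k=q^kf_0,\qquad f_0=C_1(1+\lambda)N/\beta,
\]
where $C_1$ is a large constant depending on $\eps$ and $p_0$. Let $m$ be the largest index with $f_m\le c_1N$.

Start with $D_0=\emptyset$. Given $D_0\subset\dots\subset D_k$, put $W_k=W_0\cup\bigcup_{j\le k}\pd D_j$. Let $\sU_k$ be the family of sets $U\in\sA(f_{k+1})$ that contain $D_k$ and such that the hull of every contour of $U$ meets $W_k$. If some $U\in\sU_k$ satisfies
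\[
h|U\sm D_k|\ge(1-3\eps)\kappa f_k,
\]
let $D_{k+1}$ be such a set. Otherwise stop.

Suppose that $D_1,\dots,D_m$ are all defined. Lemma~\ref{runs}(ii) gives, for large $N$,
\[
(1-4\eps)\kappa N/q\le z_k/2+f_{k+1},
\]
where $z_k$ counts the incidences between $D_{k+1}\sm D_k$ and $Z$. These increments are disjoint and each edge has two ends, so $\sum z_k\le2bN$. Summing over $k$, we see that the construction stops at some $k<m$ provided that
\begin{equation}\label{stop}
\frac{(1-4\eps)\kappa}{q\log q}\Big(\log\frac\beta{1+\lambda}-C_2\Big)>b,
\end{equation}
where $C_2$ depends on $\eps$ and $p_0$. Assume \eqref{stop}, and let $k$ be the final index.

Let $U\in\sU_k$. Each contour of $U$ either touches $W_k$ or surrounds one of its components. By induction, all components of $\pd U\cup W_k$ are large. They lie within distance $O(N)$ of $W_0$, since every contour involved has length at most $(c_1+b)N$. By \eqref{max}, the number of deleted edges in $\pd U\sm Z$ is at most $(1-c_1)(F(U)+\sum_{j\le k}f_j)$. Thus
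\[
J(\pd U)\ge c_1F(U)-(1-c_1)\frac q{q-1}f_k,\qquad J(\pd D_k)\le f_k.
\]
Call $U$ \emph{critical} if $F(U)\ge f_{k+1}-\eps\kappa f_k$. Since the construction has stopped, every critical $U\in\sU_k$ satisfies
\begin{equation}\label{gap}
J(\pd U)-J(\pd D_k)-h|U\sm D_k|\ge2\eps\kappa f_0.
\end{equation}

\emph{Step 3: the ensemble.} Let $D$ be the union of the final sets $D_k$ over all groups. Consider configurations that are plus on $D$ and whose plus set is the symmetric difference of the interiors of its contours, all of them contractible. A contour is \emph{attached} to a group if its hull meets the final set $W_k$ of that group. It is \emph{free} if it is attached to no group. The interior of a free contour misses $D$, so the contours attached to a group bound a set $U\supset D_k$.

Let $\sR$ be the set of these configurations in which every free contour has length at most $2c_1N$ and, for each group, $U\in\sU_k$. It contains the configuration whose plus set is $D$.

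Flipping the interior of a free contour $\gamma$ erases $\gamma$ and preserves $\sR$. If $\gamma$ is not weak, then
\begin{equation}\label{free}
\nu(\gamma\text{ is a free contour})\le\exp\big(-\beta c_1|\gamma|+\beta h|\gamma|^2/16\big)\le e^{-\beta c_1|\gamma|/2}.
\end{equation}
By \eqref{max}, this bound holds for every large free contour.

Flipping $U\sm D_k$ replaces the contours attached to a group by $\pd D_k$. It leaves the other contours unchanged, because they do not touch $W_k$, and it preserves $\sR$. The set $\pd U\cup W_k$ has large components and at most $C_3(1+\lambda)N$ edges, with $C_3$ independent of $C_1$. There are thus at most $\exp(CC_3(1+\lambda)N)$ possible sets $U$. By \eqref{gap}, for each group,
\begin{equation}\label{crit}
\nu(U\text{ is critical})\le\exp\big(CC_3(1+\lambda)N-2\eps\kappa\beta f_0\big).
\end{equation}

\emph{Step 4: leaving the ensemble.} A flip at $x\notin D$ affects at most four contours and at most one group. Suppose that the free contours among these have length at most $\eps\kappa f_0/5$, and that the set $U$ of the group is not critical. We claim that $\sigma^x\in\sR$.

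This is clear if no group is involved. Otherwise, flip in $U$ the interiors of these free contours and the site $x$. By Lemma~\ref{runs}(i) the result is in $\sA(f_{k+1})$. Its contours are contours of $\sigma^x$. Those that are free avoid $Z$, so they have length at most $f_{k+1}\le c_1N$, and erasing them keeps us in $\sA(f_{k+1})$. What remains is the set bounded by the attached contours of $\sigma^x$. It belongs to $\sU_k$, which proves the claim.

Contours of length greater than $\eps\kappa f_0/5$ are large. So, for large $C_1$, \eqref{free} and \eqref{crit} give $\nu(\sigma^x\notin\sR)\le e^{-4\lambda N}$. This is condition (i) of Lemma~\ref{ensemble}. A plus path from $0$ to distance $r$ lies in the hull of a contour of diameter at least $r$. This contour is free, since the groups are far away. Step 1 and \eqref{free} give condition (ii).

Thus \eqref{stop} implies $\lambda\le\lambda^-$. If $\lambda\le L\log(\beta/L)$, then
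\[
\log\frac\beta{1+\lambda}\ge\log\frac\beta L-\log\log\frac\beta L-C.
\]
The first factor in \eqref{stop} is a positive constant in case (i), and is at least $1-C\eps$ in case (ii). Substituting the values of $b$ proves both bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{upper}. A Wulff ball with no walls gives $\lambda^+\le C_d\beta\rho^{d-1}$. For $d\ge3$, Proposition~\ref{horn} with $\alpha\to0$ gives $\lambda^+\le C_dL\rho^{d-1}$. For $d=2$, the choice $\alpha=\min\{1/20,L/\beta\}$ gives $\lambda^+\le C\rho L\log(2+\beta/L)$. Since $\rho\le1/m^*$, part (i) follows.

The upper bound in part (ii) follows from part (i) and Lemma~\ref{lowT}. The lower bound is Proposition~\ref{lower}, together with Proposition~\ref{plane}(i) when $d=2$ and $\beta\ge CL$.

The lower bound in part (iii) is Proposition~\ref{plane}(ii). For the upper bound, use Proposition~\ref{fold} with $w_0=L/\beta$. It gives
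\[
\lambda^+\le\frac L{2m^*}\Big((1+C\eps)\log\frac\beta L+C_\eps\Big),
\]
and $m^*\to1$ by Lemma~\ref{lowT}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} M. Aizenman and J. L. Lebowitz. Metastability effects in bootstrap percolation. \emph{J. Phys. A} 21, 1988.
\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.
\bibitem{BKMP} N. Berger, C. Kenyon, E. Mossel and Y. Peres. Glauber dynamics on trees and hyperbolic graphs. \emph{Probab. Theory Related Fields} 131, 2005.
\bibitem{Bod} T. Bodineau. The Wulff construction in three and more dimensions. \emph{Comm. Math. Phys.} 207, 1999.
\bibitem{BGW} T. Bodineau, B. Graham and M. Wouts. Metastability in the dilute Ising model. \emph{Probab. Theory Related Fields} 157, 2013. arXiv:1109.0449.
\bibitem{CP} R. Cerf and \'A. Pisztora. On the Wulff crystal in the Ising model. \emph{Ann. Probab.} 28, 2000.
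\bibitem{Dur} R. Durrett. Oriented percolation in two dimensions. \emph{Ann. Probab.} 12, 1984.
\bibitem{Gr} G. Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.
\bibitem{GM} G. Grimmett and J. Marstrand. The supercritical phase of percolation is well behaved. \emph{Proc. Roy. Soc. London A} 430, 1990.
\bibitem{Kes} H. Kesten. The critical probability of bond percolation on the square lattice equals $1/2$. \emph{Comm. Math. Phys.} 74, 1980.
\bibitem{MS} E. Mossel and A. Sly. Exact thresholds for Ising--Gibbs samplers on general graphs. \emph{Ann. Probab.} 41, 2013.
\bibitem{PS} A. J. Page and R. P. Sear. Heterogeneous nucleation in and out of pores. \emph{Phys. Rev. Lett.} 97, 2006.
\bibitem{PP} M. Penrose and \'A. Pisztora. Large deviations for discrete and continuous percolation. \emph{Adv. in Appl. Probab.} 28, 1996.
\bibitem{PW} Y. Peres and P. Winkler. Can extra updates delay mixing? \emph{Comm. Math. Phys.} 323, 2013.
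\bibitem{Sch} R. H. Schonmann. Slow droplet-driven relaxation of stochastic Ising models in the vicinity of the phase coexistence region. \emph{Comm. Math. Phys.} 161, 1994.
\bibitem{SS} R. H. Schonmann and S. B. Shlosman. Wulff droplets and the metastable relaxation of kinetic Ising models. \emph{Comm. Math. Phys.} 194, 1998.
\bibitem{Tim} \'A. Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} 141, 2013.
\bibitem{W1} M. Wouts. A coarse graining for the Fortuin--Kasteleyn measure in random media. \emph{Stochastic Process. Appl.} 118, 2008.
\bibitem{W2} M. Wouts. Surface tension in the dilute Ising model. The Wulff construction. \emph{Comm. Math. Phys.} 289, 2009.
\bibitem{W3} M. Wouts. Slow dynamics for the dilute Ising model in the phase coexistence region. arXiv:1206.2952.
\end{thebibliography}

\end{document}
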